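\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Anti-Self-Dual Hermitian Metrics on\\ Kato Surfaces of Almost Every Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Motivation}

A metric on a compact oriented 4-manifold with $W_+=0$ minimizes the $L^2$-norm of the Weyl curvature. Such anti-self-dual (ASD) metrics are natural candidates for a uniformization of complex surfaces, so one would like to know which compact complex surfaces carry one that is Hermitian. By a theorem of Boyer \cite{Bo}, an ASD Hermitian metric on a compact surface is locally conformal to a scalar-flat K\"ahler metric, and the problem divides according to the parity of $b_1$.

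When $b_1$ is even, the metric is globally conformally K\"ahler. LeBrun and Singer \cite{LS} worked out the deformation theory in this case and proved that a ruled surface of genus at least 2 admits solutions after enough blow-ups. Kim, LeBrun and Pontecorvo \cite{KLP} removed the restriction on the genus. Blowing up is essential here, since on a minimal surface every solution is Ricci-flat or locally symmetric.

When $b_1$ is odd, the surface must be of class VII. The relevant minimal surfaces with $b_2>0$ are those of Kato \cite{Ka,Dl}. (A recent preprint \cite{OA} proves that there are no others; we do not use this.) They are of three kinds: Enoki, Inoue--Hirzebruch and intermediate. LeBrun \cite{L2} found explicit solutions on parabolic Inoue surfaces, which are special Enoki surfaces. Fujiki and Pontecorvo \cite{FP1} used twistor spaces to construct solutions on all Inoue--Hirzebruch surfaces and on certain small deformations of them.

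However, most combinatorial types of Kato surfaces are intermediate, and each intermediate type has a non-compact space of moduli. Some of these surfaces lie near Inoue--Hirzebruch surfaces and can be approached by deformation \cite{FP1,FP2}, but that method does not by itself reach a prescribed surface. Brunella \cite{Br} showed that every Kato surface is locally conformally K\"ahler, with no control of the curvature.

In this article we solve the ASD equation on \emph{every} surface of \emph{almost every} intermediate type, without blowing up and without deforming the complex structure. The metrics are obtained by joining copies of the Burns metric in a cycle. One would expect long necks to force the complex structure towards the boundary of its moduli space. The main point is that different necks move it in different directions. Under a numerical condition on the type these effects can be made to cancel, so that one fixed surface can be presented with all of its necks arbitrarily long.

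\subsection{Outline}

The blow-ups defining an intermediate Kato surface fall into $N\geq1$ blocks. The $i$-th block is described by a positive integer $m_i$, which counts its blow-ups at smooth points of the exceptional divisor, and by a pair $(p_i,q_i)$ of coprime positive integers, which encodes its blow-ups at nodes (see \S\ref{kato}). The cyclic sequence of triples $(m_i,p_i,q_i)$ is the \emph{type} of the surface.

\bigskip
\noindent{\bf Main Theorem}\quad
{\em Let $X$ be any intermediate Kato surface whose type satisfies
\begin{equation}\label{wide}
p_1\cdots p_N>m_1\cdots m_N .
\end{equation}
Then $X$ admits anti-self-dual Hermitian metrics, and so does every surface obtained from $X$ by finitely many blow-ups at arbitrary, possibly infinitely near, points. On each of these surfaces, the ASD Hermitian conformal classes near the ones we construct form a smooth manifold of dimension $b_2$.

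Among intermediate types with $b_2=n$, the proportion violating \eqref{wide} is $O(0.98^n)$.}
\bigskip

By Boyer's theorem, the universal cover of each of these surfaces carries a scalar-flat K\"ahler metric on which the deck group acts by homotheties. The argument is arranged as follows.

\begin{description}
\item[\S\ref{glue}] We prove a gluing theorem for ASD Hermitian metrics in which the complex structure of the glued surface is never perturbed. It applies to blow-ups and to cycles of Burns metrics.
\item[\S\ref{balance}] We reduce the problem of presenting a given surface as a cycle with long necks to a system of linear equations. This system has large positive solutions exactly when \eqref{wide} holds.
\item[\S\ref{count}] We count types and complete the proof.
\end{description}

This falls short of a complete classification. We do not treat Enoki surfaces or the intermediate types violating \eqref{wide}, and the expected converse remains a conjecture, stated at the end of the paper.

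\subsection{Notation and Conventions}

Complex surfaces have the complex orientation. A Hermitian metric $g$ has fundamental form $\omega$, scalar curvature $s$ and volume form $d\mu$. Its Lee form $\theta$ is defined by $d\omega=\theta\wedge\omega$. In holomorphic coordinates we identify $g$ with the matrix for which $\omega=i\sum g_{j\bar k}\,dz^j\wedge d\bar z^k$.

As in \cite{LS}, $\delta$ is the adjoint of $d$, $\Delta=\delta d$ on functions, $d^c=i(\bar\partial-\partial)$, and $\Lambda$ is contraction with $\omega$. The self-dual and anti-self-dual parts of $d$ on 1-forms are $d^\pm$, and $\rho$ is the Ricci form of a K\"ahler metric. Vectors in $\R^2$ are columns, although we write them in rows, and $\one=(1,1)$.

\subsection{The Hermitian Anti-Self-Duality Equation}

For a Hermitian metric, $W_+$ is determined by the 2-form $W_+(\omega)$. The $\omega$-component and the $(2,0)$-component of this form are non-zero constant multiples of
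\[
k=s-3\,\delta\theta-\tfrac32|\theta|^2\qquad\text{and}\qquad(d\theta)^{2,0},
\]
respectively \cite{Bo,AG}. Thus $g$ is ASD if and only if
\[
\W(g):=\big(k\,(d\mu)^{1/2},\ (d\theta)^{2,0}\big)
\]
vanishes. This is a section of a bundle $V$ that does not depend on $g$, namely the sum of the bundle of real half-densities and the canonical bundle. It depends only on the conformal class of $g$. In any holomorphic chart,
\begin{equation}\label{local}
\W(g)=a(g)\,\partial^2g+b(g)(\partial g,\partial g),
\end{equation}
where $\partial$ stands for all real partial derivatives, and $a,b$ are universal smooth functions of a positive Hermitian matrix.

On a scalar-flat K\"ahler surface, LeBrun and Singer \cite[\S2]{LS} introduced the elliptic operator
\[
S\alpha=d^+\delta\alpha-\tfrac12(\rho,\alpha)\,\omega
\]
from primitive real $(1,1)$-forms to self-dual forms. They observed that it linearizes the Hermitian ASD equation. In our normalization this reads as follows.

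\begin{lemma}\label{lin}
At a scalar-flat K\"ahler metric, the derivative $D\W$ annihilates conformal variations. On a primitive variation $\dot\omega=\alpha$, its two components are non-zero constant multiples of $(\Lambda S\alpha)(d\mu)^{1/2}$ and $(S\alpha)^{2,0}$.
\end{lemma}

\begin{proof}
The first assertion is conformal invariance. Since $\theta=\Lambda d\omega$, we have $\dot\theta=\Lambda d\alpha$. By the K\"ahler identities, the $(1,0)$-part of this form is $\pm i$ times that of $\delta\alpha$, which gives the second component.

The variation of $k$ is a universal linear combination of $\Lambda d\delta\alpha$ and $(\rho,\alpha)$, so its coefficients can be found from local K\"ahler variations $\varphi=\alpha+\frac12(\Lambda\varphi)\omega$. For these, $\dot k=\dot s=\Delta\Lambda\varphi-2(\rho,\alpha)$ and $\Delta\Lambda\varphi=2\Lambda d\delta\alpha$; see \cite[proof of Theorem 2.4]{LS}. Hence $\dot k=2\Lambda S\alpha$.
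\end{proof}

We work with metrics of Sobolev class $W^{2,3}$. In real dimension four, $W^{2,3}\subset W^{1,12}\subset C^{0,2/3}$ locally, so \eqref{local} defines a smooth map into $L^3$.

\begin{defn}
An ASD Hermitian metric on a compact surface is \emph{regular} if $D\W:W^{2,3}\to L^3$ is surjective there.
\end{defn}

\begin{propn}\label{reg}
A solution of $\W(g)=0$ of class $W^{2,3}$ is conformal to a smooth metric. Near a regular solution on a compact surface $M$, the ASD Hermitian conformal classes form a smooth manifold of dimension $-\tau(M)$, where $\tau$ is the signature.
\end{propn}

\begin{proof}
Normalize $\det g=1$ in a chart. By \eqref{local}, the symbol at any point is that of a flat metric, so the normalized system is elliptic by Lemma \ref{lin}. Its leading coefficients are H\"older continuous and its quadratic term lies in $L^6$. Therefore $g\in W^{2,6}\subset C^{1,1/3}$, and Schauder theory gives smoothness.

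On conformal classes, $D\W$ has the symbol of $d^+\delta$ up to a bundle isomorphism. Its index is therefore $b^--b^+$, and the implicit function theorem gives the second assertion.
\end{proof}

\subsection{Kato Surfaces}\label{kato}

We recall the construction from \cite{Ka,Dl}; a short account is given in \cite{Br}. Let $\Pi:\hat{\mathbb B}\to\mathbb B$ be a composition of $n$ blow-ups of a ball in $\C^2$. The first centre is $O_1=0$, and each later centre $O_{j+1}$ lies on the exceptional curve $E_j$ of $O_j$. Let $\sigma$ be a holomorphic embedding of a neighbourhood of the closed ball into $\hat{\mathbb B}$, with $\sigma(0)\in E_n$. Remove $\sigma(\mathbb B)$ and identify the two boundary spheres by $\sigma\circ\Pi$. The result is a \emph{Kato surface} $X$. It is minimal, with $b_1=1$ and $b_2=-\tau=n$.

We use the following theorem of Dloussky \cite{Dl}: \emph{$X$ is determined up to biholomorphism by the conjugacy class of the germ of $\Pi\circ\sigma$ at $0$.}

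Identify $O_{n+1}=\sigma(0)$ with $O_1$ by $\sigma$, and continue the blow-ups periodically. We get germs of blow-downs $f_j$ sending $O_{j+1}$ to $O_j$, with $\Pi\circ\sigma=f_1\circ\cdots\circ f_n$. For large $j$, the germ $D_j$ of the total exceptional divisor at $O_j$ depends only on $j$ modulo $n$. It consists of $E_{j-1}$ and at most one further smooth transverse branch. Call $O_j$ \emph{free} if $D_j$ has one branch, and \emph{satellite} if it has two.

The surface is Enoki if all the points are free, Inoue--Hirzebruch if all are satellite, and \emph{intermediate} otherwise. In the intermediate case, the cyclic sequence $O_1,\dots,O_n$ splits uniquely into \emph{blocks}. Each block consists of $m\geq1$ free points followed by at least one satellite point.

We attach matrices to the two standard charts of a blow-up:
\[
(x,y)\mapsto(x,xy):\ \ L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
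(x,y)\mapsto(xy,y):\ \ U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]

\begin{lemma}\label{normal}
One can choose coordinates $(x_j,y_j)$ at the points $P_1,\dots,P_d$ of each block with the following properties.
\begin{enumerate}
\item[(i)] For $1\leq j<d$, the blow-down from $P_{j+1}$ to $P_j$ is a standard chart. Its matrix $N_j$ is $L$ for $j<m$ and $U$ for $j=m$.
\item[(ii)] Let $(x_0,y_0)$ be the coordinates at the last point $P_0$ of the preceding block. The blow-down from $P_1$ to $P_0$ is given by
\[
x_0=x_1\,\phi(x_1,y_1),\qquad y_0/x_0=\eta(x_1,y_1),
\]
where $\phi,\eta$ are holomorphic, and $\phi(0)$, $c=\eta(0)$ and $\eta_y(0)$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth germ of a curve at $P_m$ transverse to the exceptional divisor. Because $P_1,\dots,P_m$ are free, its successive images under blowing down remain smooth and transverse to the exceptional divisor. Choose coordinates at $P_1$ in which the divisor is $\{x_1=0\}$ and the image curve is $\{y_1=0\}$.

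Then $P_2,\dots,P_m$ are the origins of successive charts of type $L$. The satellite point $P_{m+1}$ is the origin of the next chart of type $U$. From there on, the exceptional divisor is the union of both axes, so each further satellite point is the origin of a standard chart. This proves (i).

Since $P_0$ is satellite and $P_1$ is free, $P_1$ corresponds to a direction $y_0/x_0=c\neq0,\infty$. Both $(x_0,\,y_0/x_0-c)$ and $(x_1,y_1)$ are then coordinates at $P_1$ whose first function defines the exceptional curve. This is (ii).
\end{proof}

For each block, define
\[
(p,q)=N_{m+1}\cdots N_{d-1}\one,\qquad r_j=N_1\cdots N_{j-1}\one\quad(1\leq j\leq d).
\]
The vector $r_j$ records the orders of vanishing of $x_1$ and $y_1$ along the exceptional curve of $P_j$. The columns of $L^{m-1}U$ are $(1,m-1)$ and $(1,m)$, so
\begin{equation}\label{rays}
r_j=(1,j)\quad(j\leq m),\qquad r_d=p\,(1,m-1)+q\,(1,m).
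\end{equation}
Every $r_j$ with $j>m$ is likewise a positive combination of $(1,m-1)$ and $(1,m)$.

The word $N_{m+1}\cdots N_{d-1}$ is arbitrary. By the Euclidean algorithm, such words correspond bijectively to coprime pairs $(p,q)$ of positive integers. Every cyclic sequence of triples $(m_i,p_i,q_i)$ therefore occurs as a type. The moduli of surfaces of a given type are carried by the functions $\phi$ and $\eta$.

\section{Gluing Anti-Self-Dual Hermitian Metrics}\label{glue}

Connected sums of ASD metrics go back to Donaldson and Friedman \cite{DF}, Floer \cite{Fl} and Taubes \cite{T}. Versions respecting a complex structure are due to Kim and Pontecorvo \cite{KP}, Kovalev and Singer \cite{KS}, and Rollin and Singer \cite{RS}. The last two papers use the operator $S$, as we do. We need a version allowing cycles of necks and varying gluing charts, so we give a full proof.

\subsection{The Burns Metric}

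Let $B$ be the blow-up of $\C^2$ at the origin, with exceptional curve $E$. For a positive Hermitian form $H$ on $\C^2$, the form $i\partial\bar\partial\big(H(z)+\log H(z)\big)$ on $B\setminus E$ extends to a scalar-flat K\"ahler metric $g_H$ on $B$. For $H=I$ this is the Burns metric \cite{L1}, and the others are its pull-backs by linear maps.

At infinity, $g_H=H+O(|z|^{-2})$. In the chart $z=(x,xw)$, a potential for $g_H$ is $|x|^2H(1,w)+\log H(1,w)$. Hence, along $E=\{x=0\}$,
\begin{equation}\label{onE}
g_H=\operatorname{diag}\Big(H(1,w),\ \frac{\det H}{H(1,w)^2}\Big).
\end{equation}

Let $\mathbb A=\{1\leq|z|\leq2\}$. For a matrix-valued function $h$, and a section $f$ of $V$ written in the coordinate trivialization, put
\[
[h]_r=\|h(r\,\cdot)\|_{W^{2,3}(\mathbb A)},\qquad [f]_r=r^2\|f(r\,\cdot)\|_{L^3(\mathbb A)}.
\]
These norms on the annulus $r\leq|z|\leq 2r$ are unaffected by dilations of the coordinates.

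Let $\mathcal X$ be the space of Hermitian tensors $g\in W^{2,3}_{\rm loc}(B)$ for which there is a constant matrix $H(g)$ with
\[
\big(2^{2j/3}\,[g-H(g)]_{2^j}\big)_{j\geq0}\in\ell^3.
\]
Let $\mathcal Y$ be the space of $f\in L^3_{\rm loc}(B,V)$ with $\big(2^{2j/3}[f]_{2^j}\big)_{j\geq0}\in\ell^3$. Both are Banach spaces in the evident norms. By \eqref{local}, $\W$ maps a neighbourhood of $g_I$ in $\mathcal X$ smoothly to $\mathcal Y$.

\begin{lemma}[cf.\ \cite{KS}]\label{burns}
At $g_I$, the map $D\W:\mathcal X\to\mathcal Y$ has a bounded right inverse.
\end{lemma}

\begin{proof}
Restrict to primitive variations whose limit at infinity is zero, so that by Lemma \ref{lin} we are dealing with $S$. This operator is asymptotic to a homogeneous elliptic operator with constant coefficients, whose indicial roots are integers. Since $2/3$ is not an integer, $S$ is Fredholm between our weighted spaces \cite{LM}. Its cokernel consists of smooth self-dual forms $\psi$ with $S^*\psi=0$ and $\nabla^j\psi=O(|z|^{-4/3-j})$. It suffices to show that these vanish.

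Write $\psi=u\omega+\chi$, with $\chi$ of type $(2,0)+(0,2)$. The local calculation in \cite[proof of Proposition 2.6]{LS} shows that $S^*\psi=0$ means
\[
d^-\delta\chi=dd^cu+\tfrac12(\Delta u)\,\omega+u\rho,
\]
and that this implies the Lichnerowicz equation $\Delta^2u+2(dd^cu,\rho)=0$.

Multiply the last equation by $u$ and integrate by parts. The boundary terms tend to zero, so $(\bar\partial u)^\sharp$ is a holomorphic vector field. On $\C^2\setminus\{0\}$ it extends across the origin and decays at infinity, so it vanishes. Thus $u$ is constant, and hence zero.

Now $\beta=\delta\chi$ satisfies $d^-\beta=0$. Stokes' theorem gives $\int|d^+\beta|^2=\int d\beta\wedge d\beta=0$, so $d^+\delta\chi=0$. Because $s$ and $W_+$ vanish, the Weitzenb\"ock formula becomes $\nabla^*\nabla\chi=0$. The maximum principle for $|\chi|^2$ gives $\chi=0$.
\end{proof}

\subsection{The Gluing Theorem}

Consider finitely many \emph{pieces} $(M_i,g_i^0)$. Each is either $(B,g_I)$ or a compact surface with a regular ASD Hermitian metric. To each Burns piece $i$ assign another piece $h(i)$, its \emph{host}, so that no piece is a host twice. For each Burns piece, suppose we are given:
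\begin{itemize}
\item positive numbers $\lambda_{i,\nu}$ tending to $0$ as $\nu\to\infty$;
\item holomorphic embeddings $\Psi_{i,\nu}$ of a fixed ball about $0\in\C^2$ into $M_{h(i)}$, with $\Psi_{i,\nu}(0)$ independent of $\nu$, converging uniformly to an embedding $\Psi_i$ such that $(\Psi_i^*g^0_{h(i)})(0)=I$.
\end{itemize}

We attach each Burns piece to its host by $z\mapsto\Psi_{i,\nu}(\lambda_{i,\nu}z)$. To be precise, drop the indices, let $\zeta=\lambda z$ be the coordinate supplied by $\Psi$, and put
\[
x=\lambda^{1/2}z=\lambda^{-1/2}\zeta\in\C^2,\qquad R=\lambda^{-1/6}.
\]
Delete $\{|x|\geq4R\}$ from the Burns piece and $\{|x|\leq1/(4R)\}$ from its host. Then identify the two copies of the \emph{neck} $1/(4R)<|x|<4R$. For large $\nu$ the necks are disjoint, and we obtain a compact complex surface $X_\nu$.

Let $\mathcal X_i,\mathcal Y_i$ denote $\mathcal X,\mathcal Y$ on a Burns piece, and $W^{2,3},L^3$ on a compact piece. For $g=(g_i)$ near $g^0=(g_i^0)$ in $\bigoplus\mathcal X_i$, set
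\[
\Phi_\infty(g)=\Big(\big(\W(g_i)\big)_i\,,\ \big((\Psi_i^*g_{h(i)})(0)-H(g_i)\big)_{i\ \rm Burns}\Big).
\]
We call the second component the \emph{matching map}. It is linear and has finite-dimensional target. Note that $\Phi_\infty(g^0)=0$.

\begin{thm}\label{gluing}
Suppose that the matching map is surjective on $\bigoplus_i\ker D\W|_{g_i^0}$. Then $X_\nu$ admits a regular ASD Hermitian metric for all large $\nu$.
\end{thm}

\begin{proof}
Each $D\W|_{g_i^0}$ has a bounded right inverse, by Lemma \ref{burns} or by regularity. Together with the hypothesis, this gives a bounded right inverse for $D\Phi_\infty(g^0)$. We shall write the equation on $X_\nu$ as a $C^1$-small perturbation of $\Phi_\infty=0$. Throughout, $g$ lies in a fixed small neighbourhood of $g^0$, and constants are independent of $g$ and $\nu$.

\medskip\noindent\emph{The equations.}
Consider the neck of the Burns piece $i$. Put $H=H(g_i)$, and define two matrix-valued functions on the neck by
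\[
A^+=(\Psi_{i,\nu}^*g_{h(i)})(\zeta)-(\Psi_{i,\nu}^*g_{h(i)})(0),\qquad A^-=g_i(z)-H.
\]
Let $\chi^\pm$ be dilates of fixed radial cut-off functions, with
\begin{align*}
\chi^+&=0\ \text{ for }|x|\leq 1/(2R),&\chi^+&=1\ \text{ for }|x|\geq 1/R,\\
\chi^-&=1\ \text{ for }|x|\leq R,&\chi^-&=0\ \text{ for }|x|\geq2R.
\end{align*}
Set $G=H+\chi^+A^++\chi^-A^-$. The estimate \eqref{sizes} below shows that $G$ and $H+A^\pm$ are positive for large $\nu$, so we may define
\[
e_i=\W(G)-\chi^+\W(H+A^+)-\chi^-\W(H+A^-).
\]
This section of $V$ is supported in $1/(2R)\leq|x|\leq2R$. Write $e_i=e_i^++e_i^-$, where $e_i^+$ is its restriction to $|x|\geq1$, regarded as a section on the host, and $e_i^-$ is its restriction to $|x|<1$, regarded as a section on $M_i$. Then $\chi^\pm e_i^\pm=e_i^\pm$.

For each piece $i$, let
\[
F_i(g)=\W(g_i)+e_i^-+e_j^+,\qquad\text{where } h(j)=i,
\]
omitting any term that does not exist. Define
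\[
\Phi_\nu(g)=\Big(\big(F_i(g)\big)_i\,,\ \big((\Psi_{i,\nu}^*g_{h(i)})(0)-H(g_i)\big)_{i\ \rm Burns}\Big).
\]

Suppose the second component of $\Phi_\nu(g)$ vanishes. Then $H+A^+$ is the matrix of $g_{h(i)}$ in the coordinate $\zeta$, and $H+A^-$ is the matrix of $g_i$ in the coordinate $z$. These coordinates differ by a dilation. So the metrics $G$ on the necks and $g_i$ elsewhere define a Hermitian conformal class $\hat g$ on $X_\nu$.

Let $\chi_i$ be the function on $X_\nu$ that equals $1$ on the part of $M_i$ outside the necks, $\chi^-$ on its own neck, $\chi^+$ on the neck it hosts, and $0$ elsewhere. The definition of the $e_i$ gives
\begin{equation}\label{patch}
\W(\hat g)=\sum_i\chi_i\,F_i(g).
\end{equation}
Thus every zero of $\Phi_\nu$ yields an ASD Hermitian conformal class on $X_\nu$.

\medskip\noindent\emph{The estimates.}
Put $\varepsilon=\lambda^{1/3}$, so that $R=\varepsilon^{-1/2}$. On a dyadic annulus in the neck we have $[A^+]\leq C|\zeta|^{2/3}$. This follows from H\"older's inequality and the embeddings $W^{2,3}\subset W^{1,12}\subset C^{0,2/3}$, since $A^+$ vanishes at $\zeta=0$. By the definition of $\mathcal X$, we also have $[A^-]\leq C|z|^{-2/3}$. Hence
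\begin{equation}\label{sizes}
[A^\pm]\leq C\varepsilon\,|x|^{\pm2/3}\leq C\varepsilon^{2/3}.
\end{equation}
Such an annulus contributes at most $C|\zeta|^{-2/3}[e_i]$ to the norm of $e_i^+$ in $\mathcal Y_{h(i)}$, and at most $C|z|^{2/3}[e_i]$ to the norm of $e_i^-$ in $\mathcal Y_i$. In either case its contribution is at most
\begin{equation}\label{weight}
C\varepsilon^{-1}\min\big(|x|^{2/3},|x|^{-2/3}\big)\,[e_i].
\end{equation}

By \eqref{local}, we can write $\W(H+A)=\mathcal L_HA+Q_H(A)$, where $\mathcal L_H=a(H)\partial^2$. For small $[A]$,
\[
[Q_H(A)]\leq C[A]^2,\qquad [\dot Q]\leq C\big([A][\dot A]+|\dot H|\,[A]^2\big),
\]
where $\dot Q$ is the derivative of $Q_H(A)$ in the direction $(\dot H,\dot A)$. Now
\[
e_i=\sum_\pm\big(\mathcal L_H(\chi^\pm A^\pm)-\chi^\pm\mathcal L_HA^\pm\big)
+\Big(Q_H(G-H)-\sum_\pm\chi^\pm Q_H(A^\pm)\Big).
\]

The two commutator terms are supported where $|x|$ is comparable to $R^{\mp1}$. There, \eqref{sizes} gives $[A^\pm]\leq C\varepsilon R^{-2/3}$. By \eqref{weight}, they contribute at most $CR^{-4/3}=C\varepsilon^{2/3}$. The remaining terms have size at most $C\varepsilon^{4/3}$ on each of $O(|\log\varepsilon|)$ dyadic annuli. Therefore
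\[
\|e_i^+\|+\|e_i^-\|\leq C\varepsilon^{1/3}|\log\varepsilon|.
\]
The quantities $H$ and $A^\pm$ depend linearly on $g$, and their variations obey the same bounds, including \eqref{sizes}, when $\|\dot g\|\leq1$. So the same estimate holds for the derivatives of $e_i^\pm$ with respect to $g$.

The second component of $\Phi_\nu$ converges to the matching map in operator norm. It follows that $\Phi_\nu\to\Phi_\infty$ in $C^1$ near $g^0$. The contraction mapping principle, applied with the right inverse of $D\Phi_\infty(g^0)$, now gives zeros $g^\nu\to g^0$ of $\Phi_\nu$ at which $D\Phi_\nu$ is surjective. The resulting conformal classes are smooth by Proposition \ref{reg}.

\medskip\noindent\emph{Regularity.}
Let $f\in L^3(X_\nu,V)$. Cutting $X_\nu$ along the spheres $|x|=1$ decomposes $f$ as $\sum f_i$, with $f_i\in\mathcal Y_i$ and $\chi_if_i=f_i$. Choose $\dot g$ with $D\Phi_\nu(g^\nu)\dot g=((f_i),0)$. The second component of $\Phi_\nu$ is linear, so it vanishes along $g^\nu+t\dot g$, and \eqref{patch} holds along this path. Differentiating \eqref{patch} at $t=0$ shows that $f$ lies in the image of $D\W$.
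\end{proof}

\subsection{Blow-Ups and Cycles}

The first application is of a familiar kind; compare \cite{KP,KLP,KS}.

\begin{cor}\label{blowup}
If a compact surface admits a regular ASD Hermitian metric, then so does its blow-up at any point.
\end{cor}

\begin{proof}
Let the surface host one Burns piece, through a fixed chart that is centred at the point and isometric there. Every $X_\nu$ is then the blow-up. Varying $g_H$ on the Burns piece gives elements of $\ker D\W$ with arbitrary limit at infinity, so Theorem \ref{gluing} applies.
\end{proof}

In a cycle, a variation of one piece affects two necks. The hypothesis of Theorem \ref{gluing} nevertheless holds when the gluing points lie on the exceptional curves.

\begin{cor}\label{cycle}
Take Burns pieces indexed by $j\in\mathbb Z/n$, $n\geq 2$, with $h(j)=j-1$ and $\Psi_j(0)\in E$ for all $j$. Then $X_\nu$ admits a regular ASD Hermitian metric for all large $\nu$.
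\end{cor}

\begin{proof}
At a point of $E$, the tangent space of $B$ is the orthogonal sum of $TE$ and the fibre of the line bundle $B\to E$. Pull this splitting back to $\C^2$ by $d\Psi_j(0)$. Let $\mathcal D_j$ be the two-dimensional space of Hermitian forms that are diagonal for it, and let $\mathcal D_j^\perp$ be the space of off-diagonal forms.

For a Hermitian form $K$, put $\dot g_K=\frac{d}{dt}g_{I+tK}\big|_{t=0}$ and $T_jK=(\Psi_j^*\dot g_K)(0)$. By \eqref{onE}, the map $T_j$ takes values in $\mathcal D_j$, and $T_jI$ has rank one. Thus $I$ and $T_jI$ form a basis of $\mathcal D_j$.

On piece $j$, consider the variation $\dot g_{K_j}+u_jg_I$, where $u_j$ is a compactly supported smooth function with value $c_j$ at $\Psi_{j+1}(0)$. It lies in $\ker D\W$. The $j$-th component of the matching map on these variations is
\[
T_jK_{j-1}+c_{j-1}I-K_j.
\]
Given Hermitian forms $Y_j$, let $Y_j^\perp$ be the component of $Y_j$ in $\mathcal D_j^\perp$, and take $K_j=b_jI-Y_j^\perp$. The displayed expression equals $Y_j$ precisely when
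\[
b_{j-1}\,T_jI+(c_{j-1}-b_j)\,I=(Y_j-Y_j^\perp)+T_jY_{j-1}^\perp .
\]
The right-hand side is a known element of $\mathcal D_j$. These equations therefore determine first all the $b_j$ and then all the $c_j$. So the matching map is surjective, and Theorem \ref{gluing} applies.
\end{proof}

\section{Intermediate Surfaces}

\subsection{Balancing the Necks}\label{balance}

Fix an intermediate Kato surface $X$, with coordinates as in Lemma \ref{normal}. Index its blocks by $i\in\mathbb Z/N$. Block $i$ has length $d_i$ and vectors $r_{i,1},\dots,r_{i,d_i}$. From its functions $\phi,\eta$ and the number $c=\eta(0)$, form the constant vector
\[
\gamma_i=\Big(\log\big(|\phi(0)|\sqrt{1+|c|^2}\big),\ \ \log\frac{|\eta_y(0)|}{1+|c|^2}\Big).
\]
The \emph{balancing equations} are the following linear equations for real unknowns $t_i$ and $\ell_{i,j}$:
\begin{equation}\label{bal}
t_i\,r_{i,d_i}=(t_{i-1},0)+\gamma_i+\sum_{j=1}^{d_i}\ell_{i,j}\,r_{i,j}\qquad(i\in\mathbb Z/N).
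\end{equation}
The $\ell_{i,j}$ will be the lengths of the necks.

\begin{propn}\label{present}
Suppose that \eqref{bal} has a sequence of solutions along which every $t_i$ and every $\ell_{i,j}$ tends to $+\infty$. Then $X$ admits a regular ASD Hermitian metric.
\end{propn}

\begin{proof}
Take a solution of \eqref{bal}. Work in block $i$, dropping the index where possible. Define vectors $\xi_j=(\xi_j^1,\xi_j^2)$ by
\[
\xi_1=(t_{i-1},0)+\gamma+\ell_1\one,\qquad \xi_j=N_{j-1}^{-1}\xi_{j-1}+\ell_j\one\quad(2\leq j\leq d).
\]
Then $N_1\cdots N_{d-1}\xi_d$ is the right-hand side of \eqref{bal}, so that equation says exactly that
\begin{equation}\label{last}
\xi_d=t_i\one.
\end{equation}
Introduce rescaled coordinates at $P_j$, and scales, by
\[
z_j=\big(e^{\xi_j^1}x_j,\ e^{\xi_j^2}y_j\big),\qquad \lambda_j=e^{-\ell_j}.
\]
Let $\pi:B\to\C^2$ be the blow-down. We shall show that the blow-down from $P_j$ to $P_{j-1}$ has the form
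\begin{equation}\label{form}
z_{j-1}=\pi\big(\Psi(\lambda_jz_j)\big),
\end{equation}
with charts $\Psi$ that satisfy the assumptions of Corollary \ref{cycle} along the given sequence.

Suppose first that $j\geq2$. The recursion for $\xi_j$ gives
\[
\lambda_jz_j=
\begin{cases}
(z_{j-1}^1,\ z_{j-1}^2/z_{j-1}^1)&\text{if }N_{j-1}=L,\\
(z_{j-1}^1/z_{j-1}^2,\ z_{j-1}^2)&\text{if }N_{j-1}=U.
\end{cases}
\]
So $\Psi$ is one of the two standard charts of $B$, independent of the solution. It is centred on $E$, and it is isometric at the origin by \eqref{onE}.

Now let $j=1$, and write $t=t_{i-1}$. By \eqref{last} for the preceding block, $z_0=e^t(x_0,y_0)$. Also
\[
\zeta=\lambda_1z_1=(e^{t+\gamma^1}x_1,\ e^{\gamma^2}y_1).
\]
In the chart $z_0=(x,xw)$ of $B$, Lemma \ref{normal}(ii) gives \eqref{form} with
\[
\Psi(\zeta)=\Big(e^{-\gamma^1}\zeta^1\,\phi\big(e^{-t-\gamma^1}\zeta^1,e^{-\gamma^2}\zeta^2\big),\ \ \eta\big(e^{-t-\gamma^1}\zeta^1,e^{-\gamma^2}\zeta^2\big)\Big).
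\]
For $t\geq0$ these maps are defined on a fixed ball, and they all send $0$ to $(0,c)\in E$. As $t\to+\infty$, they converge uniformly to
\[
\zeta\longmapsto\Big(e^{-\gamma^1}\zeta^1\,\phi(0,e^{-\gamma^2}\zeta^2),\ \ \eta(0,e^{-\gamma^2}\zeta^2)\Big).
\]
The derivative of the limit at $0$ is $\operatorname{diag}\big(e^{-\gamma^1}\phi(0),\,e^{-\gamma^2}\eta_y(0)\big)$. By \eqref{onE}, the Burns metric at $(0,c)$ is $\operatorname{diag}\big(1+|c|^2,(1+|c|^2)^{-2}\big)$. Our choice of $\gamma$ therefore makes this derivative an isometry. On a smaller fixed ball, the limit and all the maps with $t$ large are embeddings.

We have thus obtained a sequence of cyclic gluing data, with one Burns piece for each of $O_1,\dots,O_n$. It remains to identify the glued surface $X_\nu$. Cut it along the middle sphere of the neck of the first piece, and fill the boundary component on the host side with the missing coordinate ball. Attaching a Burns piece to its host is the same as blowing up the gluing point. So the result is an $n$-fold blow-up of the ball $\{|z|<\lambda_1^{-1/2}\}$, and the ball we filled in is the image of the embedding $z\mapsto\Psi_{1,\nu}(\lambda_1z)$.

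Hence $X_\nu$ is the Kato surface whose germ is the composition of the $n$ maps \eqref{form}. By construction, this composition is $f_1\circ\cdots\circ f_n$ written in other coordinates. Dloussky's theorem shows that $X_\nu$ is biholomorphic to $X$ for every large $\nu$, and Corollary \ref{cycle} completes the proof.
\end{proof}

The moduli of $X$ enter \eqref{bal} only through the constants $\gamma_i$. These have no effect on the existence of large solutions.

\begin{lemma}\label{solve}
For any vectors $\gamma_i$, the system \eqref{bal} has a sequence of solutions with all unknowns tending to $+\infty$ if and only if $\prod p_i>\prod m_i$.
\end{lemma}

\begin{proof}
Assume the inequality. Then we can choose $\tau_i>0$, $i\in\mathbb Z/N$, with $p_i\tau_i>m_i\tau_{i-1}$ for every $i$: take $\tau_i/\tau_{i-1}=\kappa\, m_i/p_i$, where $\kappa=\big(\prod p_i/m_i\big)^{1/N}>1$.

In block $i$, write $r_d=(a,b)$. By \eqref{rays}, $b>0$ and $ma-b=p$. So $r_d$ and $r_m=(1,m)$ form a basis of $\R^2$, and $(1,0)=(m\,r_d-b\,r_m)/p$. It follows that
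\[
\tau_i\,r_d-(\tau_{i-1},0)=\Big(\tau_i-\frac{m}{p}\,\tau_{i-1}\Big)r_d+\frac{b}{p}\,\tau_{i-1}\,r_m,
\]
and both coefficients on the right are positive. Put $t_i=\nu\tau_i$ for all $i$, and put $\ell_j=\sqrt\nu$ for $j\neq m,d$. Solving \eqref{bal} for the two remaining unknowns gives
\[
\ell_d=\Big(\tau_i-\frac mp\,\tau_{i-1}\Big)\nu+O(\sqrt\nu),\qquad
\ell_m=\frac bp\,\tau_{i-1}\,\nu+O(\sqrt\nu).
\]
All the unknowns tend to $+\infty$ with $\nu$.

Conversely, apply the functional $(a',b')\mapsto m_ia'-b'$ to \eqref{bal}. It is non-negative on every $r_{i,j}$, and it equals $p_i$ on $r_{i,d_i}$. Therefore
\[
p_it_i\geq m_it_{i-1}+p_i\ell_{i,d_i}-C.
\]
Far along the sequence this gives $p_it_i>m_it_{i-1}>0$. Multiplying over $i$ gives the inequality.
\end{proof}

\begin{thm}\label{exist}
Every intermediate Kato surface satisfying \eqref{wide} admits a regular ASD Hermitian metric.
\end{thm}

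\begin{proof}
Combine Lemma \ref{solve} with Proposition \ref{present}.
\end{proof}

\noindent{\bf Example.} The first case has $b_2=3$ and a single block, with $(m,p,q)=(1,2,1)$. The curves of $X$ are a nodal rational curve and a chain of two $(-2)$-curves attached to it. The vectors $r_j$ are $(1,1)$, $(2,1)$ and $(3,1)$. Eliminating $t$ from \eqref{bal} leaves the single equation
\[
\ell_1-\ell_3=\gamma^1-2\gamma^2 .
\]
The first and third necks thus have opposite effects on the complex structure. Once the difference of their lengths is fixed by $X$, all three necks can be made as long as we please.

\subsection{Almost Every Type}\label{count}

\begin{propn}\label{most}
Among intermediate types with $b_2=n$, the proportion with $\prod p_i\leq\prod m_i$ is $O(0.98^n)$.
\end{propn}

\begin{proof}
We count linearly ordered strings of blocks of total length $n$. Each type comes from at least one and at most $n$ strings.

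A block is given by $m\geq1$ and a word in $L,U$ of some length $j\geq0$, and the block then has length $m+j+1$. The generating function for blocks is therefore
\[
A(x)=\frac{x}{1-x}\cdot\frac{x}{1-2x},\qquad\text{and}\qquad \frac1{1-A(x)}=1+\frac{x^2}{1-3x+x^2}.
\]
So for $n\geq2$ there are at least $C^{-1}x_0^{-n}$ strings, where $x_0=(3-\sqrt5)/2$.

Now give each block the weight $m/p$. Let $c_j$ be the sum of $1/p$ over all words of length $j$, so that $c_0=1$. By the symmetry between $L$ and $U$, it is also the sum of $1/q$. Prefixing a letter to a word replaces $(p,q)$ by $(p,p+q)$ or by $(p+q,q)$. Since $\frac1{p+q}\leq\frac14\big(\frac1p+\frac1q\big)$, we get $c_{j+1}\leq\frac32c_j$. The weighted generating function for blocks is therefore bounded, coefficient by coefficient, by
\[
\tilde A(x)=\frac{x}{(1-x)^2}\cdot\frac{x}{1-\frac32x}.
\]
At $x_1=0.39$ we have $\tilde A(x_1)<0.99$.

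A string violating \eqref{wide} has weight $\prod m_i/p_i\geq1$. The number of such strings of length $n$ is thus at most $x_1^{-n}/(1-\tilde A(x_1))$. The required proportion is at most $Cn(x_0/x_1)^n$, and $x_0/x_1<0.98$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{exist} gives a regular ASD Hermitian metric on $X$. Repeated use of Corollary \ref{blowup} gives one on every iterated blow-up of $X$. All these surfaces have $-\tau=b_2$, so Proposition \ref{reg} gives the statement about nearby solutions. The last assertion is Proposition \ref{most}.
\end{proof}

Lemma \ref{solve} shows that \eqref{wide} is exactly the condition under which our construction reaches a prescribed surface. This does not show that other solutions are absent when \eqref{wide} fails. To prove that, one would have to control all degenerations of ASD Hermitian metrics, including collapsing ones. The balancing equations nevertheless suggest the following converse.

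\begin{conjecture}
If an intermediate type satisfies $\prod p_i\leq\prod m_i$, then some Kato surface of that type admits no anti-self-dual Hermitian metric.
\end{conjecture}

\end{document}
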